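\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fq}{\mathfrak{q}}

\title[Blow-up for the Hardy parabolic equation]{Uniqueness, universality and symmetry breaking of self-similar blow-up for the Hardy parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blow-up at the pole is studied for $\partial_tu-\Delta u=|x|^\gamma|u|^{\alpha-1}u$ on $\R^d$ with $\gamma<0$. Up to and including the Hardy-Sobolev exponent, there is exactly one positive radial backward self-similar solution. Below that exponent, every nonnegative radial solution that blows up at the origin is asymptotic to it in a full space-time neighborhood of the singular point. This blow-up is stable under even perturbations. For $d\ge2$ and a fixed scaling exponent, it is stable under all perturbations if the pole is strong and linearly unstable if the pole is weak. Non-radial self-similar solutions bifurcate in between. The compactness and regularity estimates regard the potential as a shift of the weight in weighted Lebesgue norms.
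\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting of the problem}
This article concerns finite-time blow-up for the Hardy parabolic equation
\begin{equation}\label{H}
\begin{cases}
\partial_tu-\Delta u=|x|^\gamma|u|^{\alpha-1}u,&(t,x)\in(0,T)\times\R^d,\\
u(0)=u_0\in L^\infty(\R^d),
\end{cases}
\end{equation}
where $u$ is real-valued and, throughout,
\[
d\ge1,\qquad -\min\{2,d\}<\gamma<0,\qquad \alpha>1.
\]
For $s\in\R$, let $L^\infty_s$ be the space with norm $\|f\|_{L^\infty_s}:=\||x|^sf\|_{L^\infty(\R^d)}$. We write $C_0$ for the continuous functions on $\R^d$ that vanish at infinity, and we set
\[
k:=\frac1{\alpha-1},\qquad s_*:=\frac{\gamma}{\alpha-1},\qquad s_c:=\frac{2+\gamma}{\alpha-1}=s_*+2k.
\]
The {\it Hardy-Sobolev exponent} is $\alpha_{HS}:=\frac{d+2+2\gamma}{d-2}$ if $d\ge3$, and $\alpha_{HS}:=\infty$ if $d\le2$. Thus $\alpha\le\alpha_{HS}$ means $2s_c\ge d-2$.

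The scaling $u\mapsto\lambda^{s_c}u(\lambda^2t,\lambda x)$ preserves both the equation and the norm of $L^\infty_{s_c}$. A nonnegative solution for $t<0$ that is invariant under it is called {\it backward self-similar}. It has the form $(-t)^{-s_c/2}w(x/\sqrt{-t})$, where
\begin{equation}\label{P}
\cL w+|y|^\gamma w^\alpha=0,\qquad \cL:=\Delta-\frac12y\cdot\nabla-\frac{s_c}2 .
\end{equation}

Well-posedness and forward self-similar solutions of \eqref{H} are treated in \cite{Wan,BTW,CIT}, and life-span estimates in \cite{BT}. Much less is known about the shape of the singularity. When $\gamma=0$, Giga and Kohn \cite{GK85} proved that bounded solutions of \eqref{P} are constant for $(d-2)\alpha\le d+2$. That classification underlies the description of blow-up in \cite{GK89,HV} and in much later work. When $\gamma>0$, the main question is whether the origin can be a blow-up point at all \cite{GS}; see also the recent Liouville theorem in \cite{GWY}.

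When $\gamma<0$, equation \eqref{P} has no positive constant solution. Filippas and Tertikas \cite{FT} constructed a bounded radially decreasing solution for $\alpha<\alpha_{HS}$, and infinitely many bounded radial solutions in a range of exponents above $\alpha_{HS}$. Phan \cite{Pha} obtained Liouville theorems for entire solutions and deduced blow-up rate estimates. These are the closest earlier results. To our knowledge, it has remained open whether the solution in \cite{FT} is unique, whether it describes the blow-up of other solutions, and whether it is stable.

Our first purpose is to settle uniqueness and convergence for radial solutions in the whole subcritical range. This gives the counterpart of the Giga-Kohn classification at the pole. Our second purpose is to examine what happens without radial symmetry. Although the potential is radially decreasing, both stability and uniqueness can then fail.

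In Section \ref{s:est} we follow the idea of Chikami, Ikeda and Taniguchi \cite{CIT} of absorbing $|x|^\gamma$ into the weight of the norm. Their heat kernel estimate restores the weight that the potential removes. This yields the compactness and the regularity at the pole that are needed for convergence, stability and bifurcation. For uniqueness, we multiply solutions of \eqref{P} by two power weights. Their indices $s_*$ and $s_c$ coincide with the two ends of the range $\frac\gamma{\alpha-1}<s<\frac{2+\gamma}{\alpha-1}$ in the subcritical theory of \cite{CIT}. The weight $|y|^{s_*}$ removes the potential from the nonlinearity, and the weight $|y|^{s_c}$ makes the stationary part of the equation autonomous. Using both, we show that $|y|^{s_c}w$ and its derivative are log-concave functions of $\log|y|$. This implies that every positive radial solution is nondegenerate. The passage from nondegeneracy to uniqueness then follows the Kolodner-Coffman shooting scheme, as in \cite{Kwo}.

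\subsection{Main results}
We begin with the notions of solution used below.

\begin{definition}[Mild solution and blow-up point]
A {\it mild solution} of \eqref{H} is a function $u\in L^\infty_{loc}([0,T);L^\infty(\R^d))$ such that
\[
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-t')\Delta}\big\{|\cdot|^\gamma|u(t')|^{\alpha-1}u(t')\big\}\,dt'.
\]
We always take $T$ maximal. If $T<\infty$, the origin is a {\it blow-up point} if $u$ is unbounded in every neighborhood of $(T,0)$.
\end{definition}

\begin{definition}[Profile]
A {\it profile} is a positive continuous function on $\R^d$ that satisfies \eqref{P} in the sense of distributions. No condition is imposed at infinity. When $d=1$, radial means even.
\end{definition}

\begin{thm}[Uniqueness of the radial profile]\label{t:uni}
Let $\alpha\le\alpha_{HS}$. Then there is exactly one radial profile $w_*$. It is strictly decreasing in $|y|$, and $|y|^{s_c}w_*(y)$ increases strictly to a limit $L_*\in(0,\infty)$ as $|y|\to\infty$.
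\end{thm}

\begin{rem}[Optimality of the range]
By the multiplicity result of \cite{FT}, uniqueness fails for $\alpha$ slightly above $\alpha_{HS}$.
\end{rem}

Put $U_*(t,x):=(-t)^{-s_c/2}w_*(x/\sqrt{-t})$. By Theorem \ref{t:uni}, $U_*$ is comparable to $(|x|+\sqrt{-t})^{-s_c}$.

\begin{thm}[Universality of radial blow-up]\label{t:conv}
Let $\alpha<\alpha_{HS}$ and let $u_0\in L^\infty(\R^d)$ be nonnegative and radial. Assume that $T<\infty$ and that the origin is a blow-up point. Then
\begin{equation}\label{asym}
\lim_{(t,x)\to(T,0)}\frac{u(t,x)}{U_*(t-T,x)}=1 .
\end{equation}
In particular, the following hold.
\begin{enumerate}[$(i)$]
\item {\rm (}Rate{\rm )} $(T-t)^{s_c/2}u(t,0)\to w_*(0)$ as $t\to T$.
\item {\rm (}Final profile{\rm )} The limit $u(T,x):=\lim_{t\to T}u(t,x)$ exists and is finite for small $x\ne0$, and $|x|^{s_c}u(T,x)\to L_*$ as $x\to0$.
\end{enumerate}
\end{thm}

\begin{rem}
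If $u_0$ is also nonincreasing in $|x|$ and $T<\infty$, the origin is automatically a blow-up point. In contrast with the case $\gamma=0$ (see \cite{HV}), there is neither a logarithmic correction nor a family of flatter patterns.
\end{rem}

\begin{rem}[Critical norms]
The critical norms of \cite{CIT} are $\||x|^{s_c-d/q}u\|_{L^q}$. On a small ball centered at the origin, \eqref{asym} shows that this norm stays bounded for $q=\infty$. For $q<\infty$, its $q$-th power is asymptotic to $\frac12|\mathbb S^{d-1}|L_*^q\,|\log(T-t)|$.
\end{rem}

We turn to non-radial solutions. Let $\rho(y):=e^{-|y|^2/4}$, and let $L^2_\rho$ and $H^1_\rho$ be the spaces for the measure $\rho\,dy$. The linearization of \eqref{P} at $w_*$ is
\[
\cA:=\cL+Q,\qquad Q:=\alpha|y|^\gamma w_*^{\alpha-1}.
\]
It is defined in $L^2_\rho$ through the form
\[
\fq(f):=-\langle\cA f,f\rangle=\int\Big(|\nabla f|^2+\frac{s_c}2f^2-Qf^2\Big)\rho\,dy,\qquad f\in H^1_\rho .
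\]
Since $|y|^\gamma$ has relative form bound zero, $\cA$ is self-adjoint with compact resolvent. Let $\nu$ be its largest eigenvalue on functions of the form $f(|y|)y_1/|y|$.

\begin{thm}[Stability]\label{t:stab}
Let $\alpha\le\alpha_{HS}$. There exist $\ep,\delta,C>0$ with the following property. Let $u_0\in C_0$ satisfy $\|u_0-w_*\|_{L^\infty}<\ep$, and assume that $u_0$ is even or that $\nu<0$. Then $T<\infty$, \eqref{asym} holds, and
\[
\|u(t)-U_*(t-T)\|_{L^\infty}\le C(T-t)^{-\frac{s_c}2+\delta},\qquad 0\le t<T.
\]
\end{thm}

\begin{thm}[Loss of stability and symmetry breaking]\label{t:break}
Let $d\ge2$ and fix a number $s_c>\frac{d-2}2$. For $\gamma\in(-2,0)$ put $\alpha=1+\frac{2+\gamma}{s_c}$, so that $\alpha<\alpha_{HS}$.
\begin{enumerate}[$(i)$]
\item {\rm (}Strong pole{\rm )} If $\gamma$ is close to $-2$, then $\nu<0$.
\item {\rm (}Weak pole{\rm )} If $\gamma$ is close to $0$, then $\nu>0$.
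\item {\rm (}Bifurcation{\rm )} There exist $\gamma_0\in(-2,0)$, a sequence $\gamma_j\to\gamma_0$, and non-radial profiles $w_j\in C_0$ for $\gamma=\gamma_j$, such that $w_j$ converges uniformly to the radial profile for $\gamma=\gamma_0$.
\end{enumerate}
\end{thm}

\begin{rem}
By $(iii)$, radial symmetry cannot be dropped from Theorems \ref{t:uni} and \ref{t:conv}. We do not classify the non-radial profiles, and we do not prove that $\nu$ changes sign only once.
\end{rem}

Section \ref{s:est} contains the weighted estimates and their consequences near a blow-up point. Theorem \ref{t:uni} is proved in Section \ref{s:uni}, Theorem \ref{t:conv} in Section \ref{s:conv}, and Theorems \ref{t:stab} and \ref{t:break} in Section \ref{s:stab}. The Appendix records a ground state identity and the Liouville-type tools.

\section{Linear and nonlinear estimates}\label{s:est}
The letters $C$ and $c$ stand for positive constants whose values are not tracked.

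\subsection{Linear estimates}
We need the following endpoint case of \cite[Lemma 2.1]{CIT}.

\begin{lem}[Weighted smoothing]\label{l:heat}
If $0\le s'\le s<d$, then
\[
\|e^{t\Delta}f\|_{L^\infty_{s'}}\le Ct^{-\frac{s-s'}2}\|f\|_{L^\infty_s}\qquad\text{for all }t>0.
\]
\end{lem}

In the similarity variables
\begin{equation}\label{sim}
w(\tau,y):=(T-t)^{s_c/2}u(t,y\sqrt{T-t}),\qquad \tau:=-\log(T-t),
\end{equation}
equation \eqref{H} becomes
\begin{equation}\label{S}
\partial_\tau w=\cL w+|y|^\gamma|w|^{\alpha-1}w .
\end{equation}
The linear part is solved by
\[
(S(\tau)f)(y):=e^{-s_c\tau/2}\big(e^{(1-e^{-\tau})\Delta}f\big)(e^{-\tau/2}y),
\]
and $S(\tau)$ has norm at most $e^{-s_c\tau/2}$ on $C_0$.

\begin{lem}\label{l:cpt}
Let $0<s<\min\{2,d\}$. Then $F\mapsto\int_0^\infty S(\tau)F(\tau)\,d\tau$ is a compact operator from $L^\infty(0,\infty;L^\infty_s)$ to $C_0$. In particular, $\cR:=\int_0^\infty S(\tau)\,d\tau$ is compact from $L^\infty_s$ to $C_0$. For $F\in L^\infty_s$, the function $\cR F$ is the only bounded solution of $-\cL f=F$.
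\end{lem}

\begin{proof}
Lemma \ref{l:heat} gives
\[
\|S(\tau)F\|_{L^\infty}\le Ce^{-s_c\tau/2}(1-e^{-\tau})^{-s/2}\|F\|_{L^\infty_s}.
\]
Hence the part of the integral with $\tau\notin[\ep,1/\ep]$ has small operator norm. For $\tau\in[\ep,1/\ep]$, the operator $S(\tau)$ is uniformly bounded from $L^\infty_s$ to $L^\infty_s\cap W^{1,\infty}$. The remaining part is therefore compact by the Arzel\`a-Ascoli theorem. Clearly $-\cL\cR F=F$. A bounded solution of $\cL f=0$ satisfies $f=S(\tau)f$ for all $\tau$, so it vanishes.
\end{proof}

\subsection{Nonlinear estimates}
The map $f\mapsto|x|^\gamma|f|^{\alpha-1}f$ is of class $C^1$ from $L^\infty$ to $L^\infty_{-\gamma}$. By Lemma \ref{l:heat}, the heat flow undoes this shift of weight at the cost of the integrable factor $t^{\gamma/2}$. The contraction principle thus gives a unique maximal mild solution, as in \cite{Wan,BTW,CIT}. It depends on $u_0$ in a $C^1$ way, and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$ if $T<\infty$. The iteration preserves $C_0$, evenness, radial symmetry and nonnegativity. It also preserves the class of nonnegative radially nonincreasing functions.

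We use three standard regularity facts. Solutions are classical where $x\ne0$. The derivative $\partial_tu$ is bounded for $t$ in compact subsets of $(0,T)$ (cf.\ \cite[Theorem 3.5.2]{Hen}), which justifies the energy identities below. Finally, $|x|^\gamma\in L^q_{loc}$ for some $q>\max\{1,d/2\}$. Hence a bound for $|u|$ in a parabolic cylinder gives a H\"older bound in any smaller cylinder with the same top \cite[Chapter III]{LSU}.

The next lemma is a variant of the local regularity criterion in \cite{GK89}.

\begin{lem}\label{l:late}
For all $A,M>0$ there is $\theta\in(0,1)$ with the following property. Let $v$ be continuous on $[-1,0)\times B_{1/2}$ and satisfy
\[
\partial_tv-\Delta v\le Av^\alpha,\qquad 0\le v\le A(-t)^{-k}.
\]
If $v\le M$ for $t\le-\theta$, then $v\le2M$ on $[-1,0)\times B_{1/4}$.
\end{lem}

\begin{proof}
Let $\theta_j:=\theta^{2^j}$, $r_0:=\frac12$ and $M_0:=M$, and define
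\[
r_{j+1}:=r_j-\theta_j^{1/4},\qquad M_{j+1}:=M_j+(A(2M)^\alpha+1)\theta_j.
\]
If $\theta$ is small, then $r_j\ge\frac14$ and $M_j\le2M$ for all $j$. We show by induction that $v\le M_j$ on $[-1,-\theta_j]\times B_{r_j}$.

For $t\in[-\theta_j,-\theta_{j+1}]$, set
\[
\bar v:=M_j+A(2M)^\alpha(t+\theta_j)\le2M,\qquad f:=(v-\bar v)_+.
\]
Then $\partial_tf-\Delta f\le mf/(-t)$ with $m:=\alpha A^\alpha$. So $(-t)^mf$ is subcaloric. It vanishes on $B_{r_j}$ at $t=-\theta_j$, and it is bounded by $A\theta_j^{-2k}$. For $x\in B_{r_{j+1}}$, compare it in the ball $|x'-x|<\theta_j^{1/4}$ with a multiple of the caloric function
\[
e^{(t+\theta_j)/\theta_j}\sum_{i=1}^d\cosh\big((x_i'-x_i)/\sqrt{\theta_j}\big).
\]
This gives $f(t,x)\le C\theta_j^{-2m-2k}\exp(-c\theta_j^{-1/4})$. The right-hand side is at most $\theta_j$ if $\theta$ is small, which closes the induction.
\end{proof}

\begin{lem}[Convergence in the critical weighted norm]\label{l:upg}
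Let $u$ be a mild solution with $T<\infty$ such that
\begin{equation}\label{typeI}
|u(t,x)|\le C(T-t)^{-k}\big(|x|+\sqrt{T-t}\big)^{-s_*},\qquad \tfrac T2\le t<T,\ x\in\R^d.
\end{equation}
Assume that the function $w(\tau)$ in \eqref{sim} converges locally uniformly, as $\tau\to\infty$, to some $w_\infty\in L^\infty\cap L^\infty_{s_c}$. Put $U(t,x):=(-t)^{-s_c/2}w_\infty(x/\sqrt{-t})$. Then
\[
\lim_{(t,x)\to(T,0)}\big(|x|+\sqrt{T-t}\big)^{s_c}\,|u(t,x)-U(t-T,x)|=0 .
\]
If $w_\infty=0$, the origin is not a blow-up point.
\end{lem}

\begin{proof}
Let $u_\lambda(t,x):=\lambda^{s_c}u(T+\lambda^2t,\lambda x)$. As $\lambda\to0$, we have $u_\lambda\to U$ locally uniformly in $(-\infty,0)\times\R^d$. The function $U$ is bounded for $|x|\ge\frac12$. By \eqref{typeI} and Kato's inequality, Lemma \ref{l:late} applies to $|u_\lambda|$ on balls of radius $\frac12$ centered on the unit sphere, with $A$ and $M$ independent of small $\lambda$. Thus $u_\lambda$ is bounded, and hence equicontinuous, near $\{|x|=1\}$ up to $t=0$. Therefore $u_\lambda\to U$ uniformly on
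\[
\big([-1,0)\times\{|x|=1\}\big)\cup\big(\{-1\}\times\{|x|\le1\}\big).
\]
Taking $\lambda=\max\{|x|,\sqrt{T-t}\}$ gives the first assertion.

Let $w_\infty=0$ and $\ep>0$. There is $r>0$ such that $|u|\le\ep(|x|+\sqrt{T-t})^{-s_c}$ for $|x|\le r$ and $t\ge t_0:=T-r^2$. In particular, $u$ is bounded on the parabolic boundary of this cylinder. Let $M(t):=\sup_{B_r}|u(t)|$. The maximum principle and Lemma \ref{l:heat} give
\begin{equation}\label{Mineq}
M(t)\le C_\ep+C\int_{t_0}^t(t-t')^{\gamma/2}M(t')^\alpha\,dt',
\end{equation}
and we have $M(t')^{\alpha-1}\le\ep^{\alpha-1}(T-t')^{-1-\gamma/2}$. Fix $\delta>0$ with $\alpha\delta<1+\frac\gamma2$. Then
\[
\int_{-\infty}^t(t-t')^{\gamma/2}(T-t')^{-1-\gamma/2-\delta}\,dt'=C(T-t)^{-\delta}.
\]
For small $\ep$, it follows from \eqref{Mineq} that $(T-t)^\delta M(t)$ is bounded. Inserting this bound into \eqref{Mineq} shows that $M$ is bounded.
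\end{proof}

\section{Uniqueness of the radial profile}\label{s:uni}
In this section $\alpha\le\alpha_{HS}$. For $b>0$, let $w_b$ be the solution of
\begin{equation}\label{ode}
r^{d-1}\rho\,\partial_rw=-\int_0^rt^{d-1}e^{-t^2/4}\Big(t^\gamma w^\alpha-\frac{s_c}2w\Big)dt,\qquad w(0)=b,
\end{equation}
continued as long as it is positive. Since $\gamma>-\min\{2,d\}$, the contraction principle shows that $w_b$ exists, is unique, and is $C^1$ in $b$. The radial profiles are exactly the $w_b$ that exist and are positive on $[0,\infty)$.

\subsection{Monotonicity of the weighted profiles}
Let $\sigma:=\log r$, and let a prime denote $d/d\sigma$. For $w=w_b$ we set
\[
v:=r^{s_c}w,\qquad g:=\frac{v'}v,\qquad X:=v^{\alpha-1},\qquad Z:=\frac{r^2}2 .
\]
With $c_0:=2s_c+2-d\ge0$ and $\ell:=s_c(d-2-s_c)$, equation \eqref{P} reads
\begin{equation}\label{v}
v''-(c_0+Z)v'-\ell v+v^\alpha=0 .
\end{equation}
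Hence $X'=(\alpha-1)gX$, $Z'=2Z$, and
\begin{align}
g'&=-g^2+(c_0+Z)g+\ell-X,\label{g1}\\
g''&=(c_0+Z-2g)g'+g\,\big(2Z-(\alpha-1)X\big).\label{g2}
\end{align}
As $\sigma\to-\infty$, we have $Z=o(X)$. So \eqref{ode} and \eqref{g1} give, locally uniformly in $b$,
\begin{equation}\label{start}
s_c-g\sim\frac X{d+\gamma},\qquad g'\sim-\frac{2+\gamma}{d+\gamma}X .
\end{equation}
We also need the radial solution $w^0$ of $\Delta w+r^\gamma w^\alpha=0$ with $w^0(0)=1$. It is decreasing while positive, and $v^0:=r^{s_c}w^0$ solves \eqref{v} with $Z$ replaced by $0$.

\begin{lem}\label{l:pos}
\begin{enumerate}[$(1)$]
\item Every radial profile satisfies $g>0$ on $\R$.
\item The derivative $(v^0)'$ changes sign while $v^0>0$. If $\alpha<\alpha_{HS}$, then $w^0$ vanishes at a finite radius.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P(v):=\frac{v^{\alpha+1}}{\alpha+1}-\frac\ell2v^2$ and $H:=\frac12(v')^2+P(v)$. Then $H(-\infty)=0$ and $H'=(c_0+Z)(v')^2$, so $H>0$. Suppose that $v'$ vanishes at a point where $v=v_0>0$. Then $P(v_0)>0$. This implies $\frac{dP}{dv}(v_0)>0$ and $P(v)<P(v_0)$ for $0\le v<v_0$. From that point on, $v$ decreases with $\frac12(v')^2\ge P(v_0)-P(v)$, so it reaches zero at a finite $\sigma$. This proves $(1)$.

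For $v^0$ we have $H\ge0$ and $g<s_c$. Suppose $(v^0)'>0$ on $\R$. If $v^0\to\infty$, then \eqref{g1} with $Z=0$ gives $g'\to-\infty$, which is impossible. Otherwise $v^0$ tends to a positive critical point of $P$ and $(v^0)'\to0$. Then $H$ has a negative limit, which is also impossible. So $(v^0)'$ has a zero. The zero is simple, since $v^0$ is not constant. If $c_0>0$, then $H>0$ and the first part of the proof applies.
\end{proof}

We now use the other weight. Put $z:=r^{s_*}w=r^{-2k}v$ and $\kappa:=k^k$. Then
\begin{equation}\label{zg}
z'=(g-2k)z,\qquad 2Z-(\alpha-1)X=2Z\big(1-(z/\kappa)^{\alpha-1}\big).
\end{equation}
The potential disappears from the nonlinearity in the equation for $z$:
\begin{equation}\label{z}
\frac1m\partial_r(m\,\partial_rz)-kz+z^\alpha+\frac\mu{r^2}z=0,
\end{equation}
where
\[
m:=r^{D-1}e^{-r^2/4},\qquad D:=d-2s_*,\qquad \mu:=s_*(s_*+2-d).
\]
Let $\xi:=-z'/z=2k-g$. In terms of $\xi$, equation \eqref{g1} is
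\[
\xi'=\xi^2-(D-2)\xi+\mu-Zg+X.
\]
We introduce $N:=\alpha\xi^2-D\xi-Zg+X$. Using $(\alpha-1)g=2-(\alpha-1)\xi$, we obtain
\begin{align}
\xi'&=N+\mu+(\alpha-1)g\xi,\label{xi}\\
N'&=(2\alpha\xi-D+Z)(N+\mu)+(\alpha-1)g\,(N+\alpha\xi^2).\label{N}
\end{align}
The quantity $(N+\mu)/g$ is the logarithmic derivative of $X/(Zg)$. This is the Friedman-McLeod quotient $|x|^\gamma u^\alpha/\partial_tu$ of \cite{FM}, evaluated on the self-similar solution.

\begin{lem}[Log-concavity of $v$]\label{l:g}
Every radial profile satisfies $g'<0$ and $0<g<s_c$ on $\R$.
\end{lem}

\begin{proof}
We know that $g>0$. By \eqref{start}, it suffices to rule out a first zero $\sigma_0$ of $g'$. At such a point $g''\ge0$, so $z\le\kappa$ by \eqref{g2} and \eqref{zg}. Moreover $z'(\sigma_0)<0$, because $g(\sigma_0)<s_c<2k$. Thus $z<\kappa$ just to the right of $\sigma_0$. Reading \eqref{g2} as a linear equation for $g'$, we see that $g'>0$ as long as $z<\kappa$.

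\smallskip
\underline{Step 1: $z$ returns to $\kappa$.} Otherwise $g$ increases on $(\sigma_0,\infty)$. It cannot exceed $2k$, since $z$ would then grow exponentially. But then \eqref{g2} gives $g''\ge(Z-4k)g'$, which forces $g\to\infty$.

Let $\sigma_2>\sigma_0$ be the first point with $z=\kappa$. As $g$ increases on $(\sigma_0,\sigma_2)$, there is $\sigma_1$ in this interval with $z'(\sigma_1)=0$ and $z'>0$ on $(\sigma_1,\sigma_2]$. Write $r_i:=e^{\sigma_i}$.

\smallskip
\underline{Step 2: if $\mu\ge0$, then $Z(\sigma_2)>D$.} Let $f:=\kappa-z$ and $\psi:=2D-r^2$. Convexity gives $z^\alpha-kz\ge z-\kappa$. Hence, by \eqref{z},
\[
\frac1m\partial_r(m\,\partial_rf)+f\ge0,\qquad \frac1m\partial_r(m\,\partial_r\psi)+\psi=0 .
\]
Suppose $r_2^2\le2D$. Then $m(\psi\,\partial_rf-f\,\partial_r\psi)$ is nondecreasing on $[r_1,r_2]$. However, it is positive at $r_1$ and nonpositive at $r_2$.

\smallskip
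\underline{Step 3: $z'$ has a first zero $\sigma_3>\sigma_2$.} Otherwise $z$ increases to a limit in $(\kappa,\infty]$. For large $r$, \eqref{z} then gives $\partial_r(m\,\partial_rz)\le-c\,mz^\alpha$. Integrating over $(r,\infty)$ and using $\partial_rz>0$, we get
\[
\partial_rz(r)\ge\frac{c\,z(r)^\alpha}{m(r)}\int_r^\infty m\ge\frac{c\,z(r)^\alpha}r .
\]
So $z$ becomes infinite at a finite radius, which is impossible.

\smallskip
\underline{Step 4: conclusion.} At $\sigma_3$ we have $\xi=0$, $\xi'\ge0$ and $z>\kappa$.

Let $\mu\ge0$. Then $N(\sigma_3)=X-2kZ>0$, and $Z>D$ on $[\sigma_3,\infty)$. As long as $\xi\ge0$ and $N>0$, equations \eqref{xi} and \eqref{N} give $\xi'\ge N$ and $N'\ge0$. Hence $\xi'\ge N(\sigma_3)>0$ on $[\sigma_3,\infty)$.

Let $\mu<0$. Then $(N+\mu)(\sigma_3)=\xi'(\sigma_3)\ge0$, and \eqref{N} can be written as
\[
(N+\mu)'=\big(2\alpha\xi-D+Z+(\alpha-1)g\big)(N+\mu)+(\alpha-1)g\,(\alpha\xi^2-\mu).
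\]
The last term is positive. So $N+\mu>0$ on $(\sigma_3,\infty)$, and then $\xi>0$ there by \eqref{xi}. Once $Z>D$, the function $N+\mu$ increases, and so $\xi'\ge c>0$.

In both cases $\xi\to\infty$. This contradicts $\xi=2k-g<2k$.
\end{proof}

\begin{lem}[Log-concavity of $v'$]\label{l:h}
For every radial profile, $v$ has a finite limit as $\sigma\to\infty$. Moreover, $h:=v''/v'$ satisfies $h(-\infty)=s_c$, $h'<0$ and $h\ge-2$.
\end{lem}

\begin{proof}
Since $g<s_c$, we have $(X/Z)'\le\gamma X/Z$. Since $g'<0$, \eqref{g1} gives $Zg\le X+s_c^2+|\ell|$. Therefore
\begin{equation}\label{gdecay}
g(\sigma)\le2X(0)e^{\gamma\sigma}+2(s_c^2+|\ell|)e^{-2\sigma}\qquad\text{for }\sigma\ge0,
\end{equation}
where $X(0)$ is the value at $\sigma=0$. So $g$ is integrable at $+\infty$, and $v$ has a finite limit.

We have $h=g+g'/g<s_c$, and $h(-\infty)=s_c$ by \eqref{start}. Differentiating \eqref{v} gives
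\begin{align}
h'&=-h^2+c_0h+\ell+Z(h+2)-\alpha X,\label{h1}\\
h''&=(c_0+Z-2h)h'+ZJ,\qquad J:=2(h+2)-\alpha(\alpha-1)\frac{gX}Z.\notag
\end{align}
Both $g$ and $X/Z$ are positive with negative derivatives, so $J'>2h'$.

Suppose that $h'\ge0$ somewhere. Since $h<h(-\infty)$, there is $\sigma_1$ with $h'(\sigma_1)=0$ and $h''(\sigma_1)\ge0$. Then $J(\sigma_1)\ge0$ and $J'(\sigma_1)>0$. So $J$ and $h'$ are positive just to the right of $\sigma_1$, and neither of them can be the first to vanish again. Hence $h''\ge(Z-2s_c)h'>0$ for large $\sigma$, which contradicts $h<s_c$. Thus $h'<0$.

If $h<-2$ somewhere, then \eqref{h1} gives $h'\le-h^2$ for large $\sigma$. So $h$ would tend to $-\infty$ at a finite $\sigma$, which is impossible.
\end{proof}

\subsection{Spectrum of the linearized operator}
In this subsection $w_*$ denotes any radial profile, and $\cA$ and $\fq$ are built from it. Let
\[
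\phi:=\frac{s_c}2w_*+\frac12y\cdot\nabla w_*=\frac12gw_*,\qquad \chi:=\frac{r\,\partial_r\phi}\phi=h-s_c .
\]
By Lemmas \ref{l:g} and \ref{l:h}, $\phi$ is positive and belongs to $C_0\cap H^1_\rho$. The function $\chi$ is bounded and strictly decreasing in $r$, with $\chi=O(r^{2+\gamma})$ at the origin. Differentiating the self-similar solution in time gives $\cA\phi=\phi$. This holds across the origin, because $r^{d-1}\partial_r\phi\to0$. Consequently, for smooth $f$,
\begin{equation}\label{fphi}
\cA(f\phi)=\Big(f+\Delta f-\frac12y\cdot\nabla f+\frac{2\chi}{r^2}\,y\cdot\nabla f\Big)\phi .
\end{equation}

\begin{lem}\label{l:spec}
There is $R>0$ such that $\fq(f)>0$ for every nonzero radial $f\in H^1_\rho$ that vanishes at $r=R$. Moreover, the nonnegative eigenvalues of $\cA$ are the following:
\begin{enumerate}[$(1)$]
\item the eigenvalue $1$, with eigenfunction $\phi$;
\item if $\nu\ge0$, the eigenvalue $\nu$, with $d$ eigenfunctions $f(|y|)y_i/|y|$.
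\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the unique solution of $R^2=2d+4\chi(R)$, and put $\psi:=(R^2-r^2)\phi$. By \eqref{fphi},
\[
-\cA\psi=\Theta\psi,\qquad \Theta:=4\,\frac{\chi(r)-\chi(R)}{R^2-r^2}>0\quad(r\ne R).
\]
Applying Lemma \ref{l:picone} to $|\psi|$ on $\{r\neq R\}$ gives the first assertion.

Decompose $L^2_\rho$ into spherical harmonics. In degree $j$, the form acts on the radial factor $f$ as
\[
\fq_j(f)=\fq(f)+j(j+d-2)\int\frac{f^2}{r^2}\,\rho\,dy\ge\fq(f).
\]
When $d=1$, only $j=0,1$ occur. Any two-dimensional space of radial factors contains a nonzero element vanishing at $R$. Hence each $\fq_j$ has at most one nonpositive eigenvalue. For $j=0$ it corresponds to $\phi$, and for $j=1$ it can only correspond to $\nu$.

For $j\ge2$, \eqref{fphi} gives
\[
-\cA(r^j\phi)+\frac{j(j+d-2)}{r^2}\,r^j\phi=\Big(\frac j2-1-\frac{2j\chi}{r^2}\Big)r^j\phi .
\]
The factor in parentheses is positive. So $\fq_j$ is positive definite by Lemma \ref{l:picone}.
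\end{proof}

\subsection{Proof of Theorem \ref{t:uni}}
By \eqref{start}, the function $g=g_b$ starts in $(0,s_c)$. As long as it stays there, $w_b$ is positive and decreasing. Let $\cI_0$ and $\cI_1$ be the sets of $b>0$ for which $g_b$ first leaves $(0,s_c)$ through $0$ and through $s_c$, respectively. Let $\cI_*$ be the set of the remaining $b$. By Lemma \ref{l:g}, $w_b$ is a profile if and only if $b\in\cI_*$. In view of Lemmas \ref{l:g} and \ref{l:h}, it remains to show that $\cI_*$ has exactly one element.

\subsubsection{Existence}
Both exits are transversal. If $g=g'=0$ at some point, then $v$ is constant, which is false. If $g=s_c$ and $g'=0$, then $X=s_cZ$ by \eqref{g1}, and so $g''=-\gamma s_cZ>0$ by \eqref{g2}. This cannot happen at a first exit. Thus $\cI_0$ and $\cI_1$ are open.

As $b\to0$, the function $w_b/b$ converges on $[0,1]$, together with $r\partial_r(w_b/b)$, to the radial solution of $\cL w=0$ with $w(0)=1$. That solution is strictly increasing. So for small $b$ we have $g_b>0$ for $r\le1$ and $g_b>s_c$ at $r=1$. Hence $b\in\cI_1$.

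For large $b$, put $\lambda:=b^{-1/s_c}$. The function $\tilde w(r):=b^{-1}w_b(\lambda r)$ solves
\begin{equation}\label{large}
\Delta\tilde w-\frac{\lambda^2}2\big(r\partial_r\tilde w+s_c\tilde w\big)+r^\gamma\tilde w^\alpha=0,\qquad \tilde w(0)=1 .
\end{equation}
By Lemma \ref{l:pos}, there is $r_0$ such that $w^0>0$ on $[0,r_0]$ and $(v^0)'<0$ at $r_0$. As $\lambda\to0$, $\tilde w$ and $r\partial_r\tilde w$ converge on $[0,r_0]$ to $w^0$ and $r\partial_rw^0$. Also $r^\gamma\tilde w^{\alpha-1}>\lambda^2s_c/2$ there for small $\lambda$, so $\partial_r\tilde w<0$. Hence $b\in\cI_0$. Since $(0,\infty)$ is connected, $\cI_*$ is not empty.

\subsubsection{Uniqueness}
Let $b_*\in\cI_*$, and mark the corresponding functions with an asterisk. We claim that every $b$ close to $b_*$ belongs to $\cI_0$ if $b>b_*$, and to $\cI_1$ if $b<b_*$.

The claim implies uniqueness. Indeed, it shows that the closed set $\cI_*$ is discrete. If $\cI_*$ had two consecutive elements, the interval between them would be covered by the disjoint open sets $\cI_0$ and $\cI_1$, and it would meet both.

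To prove the claim, let $\zeta:=\partial_bw_b|_{b=b_*}$, so that $\cA\zeta=0$ and $\zeta(0)=1$. If $\zeta$ had no zero, Lemma \ref{l:picone} would give $\fq\ge0$, whereas $\fq(\phi)<0$. Suppose that $\zeta$ has two zeros $r'<r''$. Let $f:=\zeta\mathbf 1_{\{r<r'\}}$ if $r'\le R$, and $f:=\zeta\mathbf 1_{\{r'<r<r''\}}$ otherwise. Then $f(R)=0$ and $\fq(f)=0$, contrary to Lemma \ref{l:spec}. So $\zeta$ has exactly one zero, and $\omega:=\zeta/w_*$ is negative for large $\sigma$.

There are arbitrarily large $\sigma$ with $\omega'<\omega$. Otherwise $|\omega|\le Ce^\sigma$ for large $\sigma$, so $\zeta\in L^2_\rho$. Then $\zeta\in H^1_\rho$ by Caccioppoli's inequality, and $0$ would be a radial eigenvalue of $\cA$. We can therefore fix $\sigma_1$ at which
\[
\omega'<\omega<0,\qquad Z\ge3s_c+3,\qquad (\alpha-1)X_*<Z/4 .
\]
For $b\ne b_*$ close to $b_*$, set $\delta:=\operatorname{sgn}(b_*-b)\log(w_b/w_*)$. Then $g_b\in(0,s_c)$ up to $\sigma_1$. At $\sigma_1$ we have $\delta'>\delta>0$ and $(\alpha-1)X_b<Z/4$.

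As long as $g_b\in(0,s_c)$, both $X_b/Z$ and $X_*/Z$ decrease, so that $|X_b-X_*|\le Z|\delta|/4$. As long as $\delta'\ge\delta>0$ also holds, \eqref{g1} gives
\[
\delta''\ge(Z-2s_c)\delta'-\frac Z4\delta\ge2\delta'.
\]
So the inequality $\delta'>\delta>0$ persists, and $\delta'$ grows exponentially until $g_b$ leaves $(0,s_c)$. Since $\delta'=\operatorname{sgn}(b_*-b)(g_b-g_*)$, the function $g_b$ does leave this interval. It leaves through $0$ if $b>b_*$, and through $s_c$ if $b<b_*$. This proves the claim and the theorem. \qed

\section{Universality of radial blow-up}\label{s:conv}
In this section $u$ is as in Theorem \ref{t:conv}. In particular, $u>0$ for $t>0$.

\subsection{Weighted blow-up estimate}
We use the doubling method of \cite{PQS}, as Phan \cite{Pha} did for this equation.

\begin{lem}\label{l:typeI}
The solution $u$ satisfies \eqref{typeI}.
\end{lem}

\begin{proof}
The function $\lambda\mapsto\lambda^2(|x|+\lambda)^\gamma$ increases from $0$ to $\infty$. So the equation
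\[
\lambda^2(|x|+\lambda)^\gamma u(t,x)^{\alpha-1}=1
\]
defines a positive continuous function $\lambda(t,x)$. Put $\varrho(t):=\min\{\sqrt t,\sqrt{T-t}\}$. It suffices to show that $\lambda\ge c\varrho$.

We first prove
\begin{equation}\label{away}
\lambda(t,x)\ge c\min\{|x|,\varrho(t)\}.
\end{equation}
If this fails, apply Lemma \ref{l:dbl} to $1/\lambda$ on $(0,T)\times(\R^d\setminus\{0\})$. We obtain points $(t_j,x_j)$ such that, with $\lambda_j:=\lambda(t_j,x_j)$, we have $\min\{|x_j|,\varrho(t_j)\}>2j\lambda_j$ and
\begin{equation}\label{dbl}
\lambda(t,x)\ge\lambda_j/2\qquad\text{if }|t-t_j|^{1/2}+|x-x_j|\le j\lambda_j .
\end{equation}
Regard $u$ as a function of $t$ and $|x|$, and set
\[
u_j(t,\eta):=\frac{u(t_j+\lambda_j^2t,\,|x_j|+\lambda_j\eta)}{u(t_j,|x_j|)}.
\]
By \eqref{dbl}, these functions are uniformly bounded for $|t|^{1/2}+|\eta|\le j$. They satisfy $u_j(0,0)=1$ and
\[
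\partial_tu_j=\partial_\eta^2u_j+\frac{(d-1)\lambda_j}{|x_j|+\lambda_j\eta}\,\partial_\eta u_j+\Big(\frac{|x_j|+\lambda_j\eta}{|x_j|+\lambda_j}\Big)^\gamma u_j^\alpha .
\]
A subsequence converges to a solution that is excluded by Lemma \ref{l:liou}\,$(1)$. This proves \eqref{away}.

Now suppose that $\lambda\ge c\varrho$ fails. Lemma \ref{l:dbl} on $(0,T)\times\R^d$ gives points with $\varrho(t_j)>2j\lambda_j$ and \eqref{dbl}. By \eqref{away}, $|x_j|\le C\lambda_j$. Set
\[
u_j(t,x):=\lambda_j^{s_c}u(t_j+\lambda_j^2t,\lambda_jx).
\]
These are radial solutions, and $u_j(0,x_j/\lambda_j)\ge1$. On any compact set and for large $j$, \eqref{dbl} bounds $u_j$ for $|x|\le1$, and \eqref{away} gives $u_j\le C|x|^{-s_c}$. A subsequence converges to a solution that is excluded by Lemma \ref{l:liou}\,$(2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:conv}}
Let $w$ be given by \eqref{sim}. Lemma \ref{l:typeI} says that $0<w\le C(1+|y|)^{-s_*}$ for large $\tau$. Hence the Giga-Kohn energy \cite{GK85}
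\[
E(\tau):=\int\Big(\frac12|\nabla w|^2+\frac{s_c}4w^2-\frac{|y|^\gamma w^{\alpha+1}}{\alpha+1}\Big)\rho\,dy
\]
is bounded from below. Since $\frac{dE}{d\tau}=-\|\partial_\tau w\|_{L^2_\rho}^2$, the function $\|\partial_\tau w\|^2_{L^2_\rho}$ is integrable at $\tau=\infty$.

By the H\"older estimate, every sequence $\tau_j\to\infty$ has a subsequence along which $w(\tau_j+\cdot)$ converges locally uniformly. The limit does not depend on $\tau$, so it is a nonnegative continuous radial solution of \eqref{P}. By uniqueness for the ordinary differential equation, it is either zero or positive. By Theorem \ref{t:uni}, it is $0$ or $w_*$. As $w(\tau,0)$ is continuous in $\tau$, the limit is the same for all sequences.

The origin is a blow-up point, so Lemma \ref{l:upg} excludes the limit $0$. The same lemma then gives \eqref{asym}, because $U_*$ is comparable to $(|x|+\sqrt{-t})^{-s_c}$. Assertion $(i)$ is the case $x=0$. For small $x\neq0$, the solution is bounded near $(T,x)$, so $u(T,x)$ exists by the H\"older estimate. Since $U_*(t,x)\to L_*|x|^{-s_c}$ as $t\to0$, assertion $(ii)$ follows. \qed

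\section{Stability and symmetry breaking}\label{s:stab}

\subsection{Proof of Theorem \ref{t:stab}}
The only unstable mode will be $\phi$. As is usual for self-similar blow-up (see for instance \cite{CRS,GKS}), we remove it by the choice of the blow-up time.

Let $Y:=C_0$ if $\nu<0$. Otherwise let $Y$ be the subspace of even functions in $C_0$. The time-one map of \eqref{S} is of class $C^1$ near its fixed point $w_*$ in $Y$. We write it as
\[
w_*+f\mapsto w_*+\cM f+G(f),\qquad G(0)=0,\quad DG(0)=0.
\]
Since $Q\in L^\infty_{-\gamma}$, Duhamel's formula and Lemma \ref{l:cpt} show that $\cM-S(1)$ is compact. So the spectrum of $\cM$ outside the closed disc of radius $e^{-s_c/2}$ consists of isolated eigenvalues of finite algebraic multiplicity.

On $Y\subset L^2_\rho$, the operator $\cM$ coincides with the self-adjoint operator $e^{\cA}$. Hence its generalized eigenfunctions are eigenfunctions of $\cA$. By Lemma \ref{l:spec} and the choice of $Y$, the only spectral point of modulus at least $1$ is the simple eigenvalue $e$, with eigenfunction $\phi$. Let $\Pi$ be the corresponding projection. Choose $\vartheta<1$ larger than the spectral radius of $\cM(1-\Pi)$.

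For small $f_-\in\ker\Pi$, consider the Lyapunov-Perron equations
\[
f_j=\cM^jf_-+\sum_{i=0}^{j-1}\cM^{j-1-i}(1-\Pi)G(f_i)-\sum_{i=j}^\infty e^{j-1-i}\,\Pi G(f_i),\qquad j\ge0 .
\]
By contraction, they have a unique small solution in the norm $\sup_j\vartheta^{-j}\|f_j\|_{L^\infty}$. The sequence $w_*+f_j$ is an orbit of the time-one map. It starts from $f_0=f_-+\mathfrak h(f_-)$, where $\mathfrak h$ is continuous, takes values in $\R\phi$, and satisfies $\mathfrak h(f_-)=o(\|f_-\|_{L^\infty})$.

For $T$ near $1$, put $f^T:=T^{s_c/2}u_0(\sqrt T\,\cdot)-w_*$. This is a continuous curve in $Y$, and
\[
f^T=(T-1)\phi+o(|T-1|)+O(\ep).
\]
Fix $\theta>0$ small, and then take $\ep$ much smaller than $\theta$. The $\phi$-component of $\Pi f^T-\mathfrak h((1-\Pi)f^T)$ has opposite signs at $T=1\pm\theta$. So it vanishes for some $T$ in between.

For this $T$, the function \eqref{sim} exists for all $\tau\ge-\log T$ and satisfies $\|w(\tau)-w_*\|_{L^\infty}\le Ce^{-\delta\tau}$ with $\delta=-\log\vartheta$. This is the asserted estimate, and it shows that $T$ is the maximal existence time. It also implies \eqref{typeI}, because $s_c=2k+s_*$ and $s_*<0$. Lemma \ref{l:upg} now gives \eqref{asym}. \qed

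\subsection{Proof of Theorem \ref{t:break}}
In this subsection $s_c$, $c_0$, $\ell$, $\cL$ and $\cR$ do not depend on $\gamma$. The functions $g$, $h$ and $X$ are those of $w_*$.

\subsubsection{Proof of $(i)$}
We have $-h^2+c_0h+\ell\le\frac{c_0^2}4+\ell=\frac{(d-2)^2}4$. So \eqref{h1} gives
\[
\alpha X\le-h'+\frac{(d-2)^2}4+(s_c+2)Z .
\]
We integrate this over $\sigma\in[-\Lambda,0]$. Since $X$ increases and $-2\le h<s_c$, we get
\[
\alpha X(-\Lambda)\le\frac{(d-2)^2}4+\frac{2(s_c+2)}\Lambda .
\]
Fix $\Lambda$ so that the right-hand side is less than $d^2/4$. Then $X(0)\le e^{2\Lambda}X(-\Lambda)$ is bounded uniformly in $\gamma$. By \eqref{gdecay}, $\int_{-\Lambda}^\infty g\,d\sigma\le C$ for $\gamma\le-1$. Therefore
\[
\alpha X(\infty)\le\alpha X(-\Lambda)\,e^{C(\alpha-1)}<\frac{d^2}4
\]
when $\gamma$ is close to $-2$, because then $\alpha$ is close to $1$.

Note that $Q=\alpha X/r^2$. The function $\psi:=r^{-(d-2)/2}$ satisfies
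\[
-\cA\psi+\frac{d-1}{r^2}\,\psi=\Big(\frac{d^2/4-\alpha X}{r^2}+\frac{s_c}2-\frac{d-2}4\Big)\psi ,
\]
and the factor in parentheses is positive. By Lemma \ref{l:picone}, $\fq_1$ is positive definite. This means that $\nu<0$.

\subsubsection{Proof of $(ii)$}
The argument based on \eqref{large} also works for $\gamma=0$, and it is stable under small changes of $\gamma$. Hence $b_*=w_*(0)$ is bounded from above as $\gamma\to0$. It is also bounded away from zero. Indeed, $w_*=\cR(|y|^\gamma w_*^\alpha)$ by Lemma \ref{l:cpt}, so that $b_*\le Cb_*^\alpha$ for $\gamma\in[-1,0)$.

Thus, along subsequences $\gamma\to0$, the profile $w_*$ converges in $C^1_{loc}(\R^d\setminus\{0\})$ and locally uniformly in $\R^d$. The limit is a bounded positive solution of \eqref{P} with $\gamma=0$ and $\alpha=1+2/s_c$. This exponent is Sobolev subcritical, so the limit is a constant by \cite[Theorem 1]{GK85}. Since $0<\phi\le s_cb_*/2$, the function $\phi$ converges boundedly almost everywhere to a positive constant $\phi_0$. By $\cA\phi=\phi$ and Lemma \ref{l:picone},
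\[
\fq(y_1\phi)=\int(1-y_1^2)\,\phi^2\rho\,dy\longrightarrow\phi_0^2\int(1-y_1^2)\,\rho\,dy=-\phi_0^2\int\rho\,dy<0 .
\]
Hence $\nu>0$ for $\gamma$ close to $0$.

\subsubsection{Proof of $(iii)$}
We use the change-of-index argument of Krasnosel'skii (see \cite[Chapter II]{Kie}). Choose $\gamma'<\gamma''$ with $\nu<0$ at $\gamma'$ and $\nu>0$ at $\gamma''$. Let $Y\subset C_0$ consist of the functions that are invariant under all orthogonal maps fixing $e_1$. Define
\[
\Phi(\gamma,w):=\cR\big(|y|^\gamma w_+^\alpha\big),\qquad (\gamma,w)\in[\gamma',\gamma'']\times Y .
\]
The restrictions of $|y|^\gamma$ to $\{|y|<1\}$ and to $\{|y|\ge1\}$ depend continuously on $\gamma$ in $L^\infty_s$. For the first we take $-\gamma'<s<2$, and for the second $0<s<-\gamma''$. By Lemma \ref{l:cpt}, $\Phi$ is completely continuous, and $D_w\Phi$ is continuous. The nonzero fixed points of $\Phi(\gamma,\cdot)$ are profiles.

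The derivative of $\Phi$ at $w_*$ is $Kf:=\cR(Qf)$. It is symmetric for the scalar product $\int Qf_1f_2\,\rho\,dy$, so its nonzero eigenvalues are real and semisimple. Its eigenfunctions with eigenvalue $1/\theta\ge1$ solve
\begin{equation}\label{BS}
-\cL f=\theta Qf,\qquad f\in H^1_\rho .
\end{equation}
Conversely, let $f$ solve \eqref{BS} with $0<\theta\le1$. Then $f$ is locally bounded. Outside a large ball we have $Q\le s_c/4$, and testing with $(|f|-M)_+\operatorname{sgn}f$ for large $M$ shows that $f$ is bounded. So $f=\theta\cR(Qf)\in C_0$.

By the min-max principle, the number of eigenvalues of $K$ greater than $1$ thus equals the number of positive eigenvalues of $\cA$ in the same symmetry class. Likewise, $1$ is an eigenvalue of $K$ exactly when $0$ is an eigenvalue of $\cA$ in that class. Lemma \ref{l:spec} now has two consequences.

First, $I-K$ is invertible on radial functions. By the implicit function theorem and Theorem \ref{t:uni}, $w_*$ depends continuously on $\gamma$ in $C_0$.

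Second, $I-K$ is invertible on $Y$ at $\gamma'$ and at $\gamma''$. There $K$ has, respectively, one and two eigenvalues greater than $1$. So the Leray-Schauder index of $w_*$ is $-1$ at $\gamma'$ and $+1$ at $\gamma''$.

By homotopy invariance, there is no $\ep>0$ such that $w_*$ is the only fixed point in its closed $\ep$-ball for all $\gamma\in[\gamma',\gamma'']$. Hence there are $\gamma_j\in[\gamma',\gamma'']$ and fixed points $w_j$, different from the radial profile for $\gamma_j$, whose distance to that profile tends to zero. Along a subsequence, $\gamma_j\to\gamma_0$. For large $j$ the $w_j$ are nonzero, so they are profiles. By Theorem \ref{t:uni}, they are not radial. \qed

\section{Appendix}
We first recall the ground state identity.

\begin{lem}\label{l:picone}
Let $\Omega\subset\R^d$ be open. Let $\psi\in C(\Omega)\cap H^1_{loc}(\Omega)$ be positive and satisfy $-\cA\psi=\Theta\psi$ weakly, with $\Theta\in L^1_{loc}(\Omega)$. Then
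\[
\fq(f)=\int\Theta f^2\rho\,dy+\int\psi^2\,|\nabla(f/\psi)|^2\rho\,dy
\]
for all bounded $f\in H^1(\Omega)$ with compact support in $\Omega$.
\end{lem}

\begin{proof}
Test the equation with $f^2\rho/\psi$.
\end{proof}

By density and Fatou's lemma, the resulting lower bounds for $\fq$ and $\fq_j$ extend to the full form domains used above. When $\psi=\phi$, the identity itself extends to $f=y_1\phi$ by a cut-off.

Next we state the doubling lemma \cite[Lemma 5.1]{PQS} for the distance $|t-t'|^{1/2}+|x-x'|$.

\begin{lem}\label{l:dbl}
Let $\mathcal D\subsetneq\R^{1+d}$ be open, let $M:\mathcal D\to(0,\infty)$ be continuous, and let $j>0$. Suppose that $M\operatorname{dist}(\cdot,\partial\mathcal D)>2j$ somewhere in $\mathcal D$. Then there is $P\in\mathcal D$ such that $M(P)\operatorname{dist}(P,\partial\mathcal D)>2j$ and $M\le2M(P)$ on the closed ball of center $P$ and radius $j/M(P)$.
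\end{lem}

Finally, we give the two Liouville theorems used in Lemma \ref{l:typeI}.

\begin{lem}\label{l:liou}
\begin{enumerate}[$(1)$]
\item For $\alpha>1$, every bounded nonnegative classical solution of $\partial_tu=\partial_\eta^2u+u^\alpha$ on $\R\times\R$ is zero.
\item Let $\alpha<\alpha_{HS}$. Every radial solution of $\partial_tu-\Delta u=|x|^\gamma u^\alpha$ on $\R\times\R^d$ with $0\le u\le C(1+|x|)^{-s_c}$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion $(1)$ is due to Bidaut-V\'eron \cite{BV}; see also \cite{Qui}. Assertion $(2)$ is due to Phan \cite{Pha}, and we recall the argument.

The derivative $\partial_tu$ is bounded. For $|x|\ge1$, interior estimates at the scale $|x|$ give $|\nabla u|\le C|x|^{-s_c-1}$ and $|\partial_tu|\le C|x|^{-s_c-2}$. Since $2s_c+2>d$, the energy
\begin{align*}
\mathcal E(t)&:=\int\Big(\frac12|\nabla u|^2-\frac{|x|^\gamma u^{\alpha+1}}{\alpha+1}\Big)dx\\
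&\phantom{:}=\int\Big(\frac{\alpha-1}{2(\alpha+1)}|x|^\gamma u^{\alpha+1}-\frac12u\,\partial_tu\Big)dx
\end{align*}
is finite and bounded, and $\frac{d\mathcal E}{dt}=-\|\partial_tu\|_{L^2}^2$. So every limit of time translates of $u$ as $t\to\pm\infty$ is a nonnegative radial stationary solution. By scaling and Lemma \ref{l:pos}\,$(2)$, it is zero. Dominated convergence in the second expression gives $\mathcal E(\pm\infty)=0$. Hence $\partial_tu=0$, and so $u=0$.
\end{proof}

\end{document}
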